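\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Reflectionless measures]{Reflectionless measures and
positive harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Poltoratski and Remling on the
singular part of a reflectionless measure. It uses only the Cauchy-Schwarz
inequality and classical facts about positive harmonic functions; Poltoratski's
theorem on ratios of Cauchy integrals is not needed. We also include a short
proof of their result on the approximate derivative of the Lyapunov exponent.
\end{abstract}
\maketitle

\section{Introduction}
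This paper is about the singular part of reflectionless measures. Our aim is to
give an elementary and self-contained proof of the basic result on this subject,
which is due to Poltoratski and Remling \cite[Theorem 1.1]{PR}.

We start with the terminology. Let $F$ be a \textit{Herglotz function}, that is,
a holomorphic self-map of the upper half plane $\C^+$. It has finite boundary
values $F(t)=\lim_{y\to 0+}F(t+iy)$ Lebesgue almost everywhere, and it can be
written as
\begin{equation}
\label{Fmu}
F(z)=a+bz+\int_{\R}\left(\frac{1}{t-z}-\frac{t}{t^2+1}\right)d\mu(t),
\end{equation}
where $a\in\R$, $b\ge 0$, and $\mu$ is a positive measure with
$\int\frac{d\mu(t)}{t^2+1}<\infty$. Let $\mu=\mu_{ac}+\mu_s$ be the Lebesgue
decomposition of $\mu$. Given a measurable set $E\subset\R$, we say that $F$ and
$\mu$ are \textit{reflectionless} on $E$, and we write $\mu\in\mathcal R(E)$, if
$\re F(t)=0$ almost everywhere on $E$.

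\begin{Theorem}
\label{T1.1}
Let $\mu\in\mathcal R(E)$, and let $\theta\in L_{\infty}(E)$ or, more generally,
let $\theta$ be a measurable function with
\begin{equation}
\label{L2}
\int_E |\theta(t)|^2\,\frac{d\mu_{ac}(t)}{t^2+1}<\infty .
\end{equation}
Then the following statements hold for $\mu_s$-almost every $x\in\R$.\\
(a) The set $E$ has density zero at $x$:
\[
\lim_{r\to 0+}\frac{|E\cap(x-r,x+r)|}{2r}=0 .
\]
(b) The limit
\[
(\widetilde H_E\theta)(x)=\lim_{y\to 0+}\int_E
\left(\frac{t-x}{(t-x)^2+y^2}-\frac{t}{t^2+1}\right)\theta(t)\,dt
\]
exists and is finite.\\
(c) The same is true of the principal value
\[
\lim_{y\to 0+}\int_{y<|t-x|\le 1}\frac{\theta(t)}{t-x}\,\chi_E(t)\,dt .
\]
\end{Theorem}

Parts (a) and (b), for bounded $\theta$, are exactly \cite[Theorem 1.1]{PR}.
The version of (c) stated there says that the truncated integrals stay bounded.
Their convergence, and the extension to \eqref{L2}, come with our proof at no
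extra cost.

By part (a), $\mu_s(E)=0$ whenever $E$ is a Borel set with positive upper
density at each of its points; these are the \textit{weakly homogeneous} sets
of \cite{PR}. For homogeneous sets, results of this type go back to Sodin and
Yuditskii \cite{SY}; see also \cite{GZ}. For general $E$, both point masses and
singular continuous components on $E$ do occur \cite{NVY,Li}.

The proof in \cite{PR} perturbs the Krein function of $F$ to get a factorization
$F=\sqrt{F_+F_-}$ with Herglotz functions $F_{\pm}$. It then compares the three
singular parts by repeated use of Poltoratski's theorem \cite{Pol}, which says
that the ratio of the Cauchy integrals of $f\mu$ and $\mu$ tends to $f$ at
$\mu_s$-almost every point. Most of the difficulty lies in that theorem, which
has to control the cancellations in the conjugate Poisson kernel. A simplified
proof of it, based on rank one perturbations, is the subject of a paper by
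Jak\v{s}i\'c and Last \cite{JL}. A second approach, through weak type estimates,
was found by Poltoratski, Simon, and Zinchenko \cite[Theorem 1.8]{PSZ}. It works
under a weaker hypothesis, but it controls only the \textit{lower} density of
$E$ and does not address part (b).

The proof given here uses neither Poltoratski's theorem nor Krein functions,
operator theory, or estimates on singular integrals. We only take limits of
ratios of \textit{positive} harmonic functions, and this amounts to
differentiating one measure with respect to another. There are two steps.
First, the imaginary parts of $F$ and $-1/F$ are reciprocal on $E$, so the
Cauchy-Schwarz inequality bounds the Poisson integral of $|\theta|\chi_E$. This
already gives (a). Second, the same bound shows that if $L$ is the Cauchy
integral of $\theta\chi_E$, then $\im (FL)$ is a difference of two non-negative
harmonic functions. This gives (b) and (c).

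Several ingredients have precedents. The function $L$, and the idea of reading
off (a) and (b) from its imaginary and real parts, are taken from \cite{PR}. The
pair $F$, $-1/F$ is familiar from the theory of Clark measures and the two
weight Hilbert transform, where $\im F\cdot\im(-1/F)\le 1$ plays the role of
the $A_2$ condition; see \cite{NV,LT} for this circle of ideas. The functions
$h_{\pm}$ of the second step are imaginary parts of Schur complements, of the
kind that occur in the Aronszajn-Krein formulae for rank one perturbations, so
this step is algebraically related to \cite{JL}.

Our second topic is independent of the first. The generalized Lyapunov exponents
of \cite{PR} are given by the Thouless formula
\begin{equation}
\label{thou}
\gamma(z)=-\ln A+\int_{\R}\ln|t-z|\,dk(t)\quad\quad(z\in\C^+\cup\R),
\end{equation}
where $A>0$ and $dk$ is a compactly supported probability measure. We take
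\eqref{thou}, with arbitrary such $A$ and $dk$, as the definition of $\gamma$,
and we put $g(z)=\int\frac{dk(t)}{t-z}$. Recall that $\gamma$ has
\textit{approximate derivative} $d$ at $x$ if, for every $\epsilon>0$, the set
of $x'$ with $|\gamma(x')-\gamma(x)-d(x'-x)|<\epsilon|x'-x|$ has density one at
$x$. The following is \cite[Theorem 1.4]{PR}.

\begin{Theorem}
\label{T1.2}
At almost every $x\in\R$, the function $\gamma$ has approximate derivative
$-\re g(x)$.
\end{Theorem}

The original proof follows \cite{MPV} and estimates averages of logarithmic
kernels. We point out that it suffices to integrate $g$ along two line segments.
This is an instance of the classical sawtooth construction of Lusin and Privalov
\cite[Chapter III]{Koo}, and we claim no novelty for the method.

Theorem \ref{T1.1} is proved in Section 2, and Theorem \ref{T1.2} in Section 3.

\section{The singular part of reflectionless measures}
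Throughout this section, $z=x+iy\in\C^+$ and
\[
P_z(t)=\im\frac{1}{t-z}=\frac{y}{(t-x)^2+y^2}.
\]
We take two textbook results for granted. The first is the theorem of Herglotz
and Fatou \cite[Chapter I]{Gar}: a harmonic function $h\ge 0$ on $\C^+$ has the
form $h(z)=cy+\int P_z\,d\nu$, with $c\ge 0$ and a positive measure $\nu$; its
boundary values $h(t)$ exist almost everywhere, and $d\nu_{ac}=h(t)\,dt/\pi$.
In particular,
\begin{equation}
\label{fatou}
\int_{\R}P_z(t)h(t)\,dt\le\pi h(z).
\end{equation}
For $h=\im F$, with $F$ as in \eqref{Fmu}, we have $c=b$ and $\nu=\mu$.

The second is the differentiation theorem \cite[Chapter 2]{Mat}: if $\mu,\nu$
are locally finite positive Borel measures on $\R$ and $\nu=f\mu+\sigma$ with
$\sigma\perp\mu$, then
\begin{equation}
\label{diff}
\lim_{r\to 0+}\frac{\nu(I_r)}{\mu(I_r)}=f(x)<\infty,\quad\quad I_r=[x-r,x+r],
\end{equation}
for $\mu$-almost every $x$.

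Our only tool is the following standard consequence of these facts, a case of
the relative Fatou theorem \cite{Doob}. We prove it to keep the argument
self-contained.

\begin{Lemma}
\label{L2.1}
Let $F$ be as in \eqref{Fmu}, and let $h\ge 0$ be harmonic on $\C^+$. Then
\[
\lim_{y\to 0+}\frac{h(x+iy)}{\im F(x+iy)}
\]
exists and is finite for $\mu_s$-almost every $x$. If the measure $\nu$ of $h$
is absolutely continuous, then this limit is zero $\mu_s$-almost everywhere.
\end{Lemma}
\begin{proof}
We show that the limit is the number $f(x)$ from \eqref{diff}. This also gives
the second claim: if $\nu$ is absolutely continuous, then $f\mu_s\le\nu$ forces
$f$ to vanish $\mu_s$-almost everywhere. The same remark, applied to Lebesgue
measure, shows that $\im F(x+iy)\ge\mu(I_y)/(2y)\to\infty$ for $\mu_s$-almost
every $x$.

Fix such an $x$ at which \eqref{diff} holds. Given $\epsilon>0$, choose
$\delta>0$ so that $|\nu(I_r)-f(x)\mu(I_r)|\le\epsilon\mu(I_r)$ for
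$0<r\le\delta$. By Fubini's theorem,
\[
\int_{\R}P_z\,d\nu=\int_0^{\infty}\nu(I_r)\,\frac{2ry}{(r^2+y^2)^2}\,dr ,
\]
and the range $r>\delta$ contributes $O(y)$ because
$\int\frac{d\nu(t)}{t^2+1}<\infty$. The same holds for $\mu$, so
\[
|h(z)-f(x)\im F(z)|\le\epsilon\im F(z)+O(y).
\]
Now divide by $\im F(z)$, and let $y\to 0+$ and then $\epsilon\to 0+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
Let $F$ be a Herglotz function with measure $\mu$ that is reflectionless on $E$.
We may assume that $\theta$ is real valued. Put
\[
p(z)=\int_E P_z(t)|\theta(t)|\,dt,\quad\quad
h(z)=\pi\int_E P_z(t)\theta(t)^2\im F(t)\,dt .
\]
By \eqref{L2}, $h$ is finite. It is thus a non-negative harmonic function whose
measure is absolutely continuous.

The function $G=-1/F$ is also a Herglotz function, with $\im G=\im F/|F|^2$.
Almost everywhere on $E$, the boundary values of $F$ and $G$ are finite, have
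product $-1$, and are therefore both purely imaginary. So
$\im F(t)\,\im G(t)=1$ there. The Cauchy-Schwarz inequality and \eqref{fatou},
applied to $\im G$, now give
\[
p(z)^2\le\int_E P_z(t)\theta(t)^2\im F(t)\,dt\,\int_E P_z(t)\im G(t)\,dt
\le h(z)\im G(z).
\]
In other words,
\begin{equation}
\label{key}
|F|^2p^2\le h\im F\quad\textrm{ on }\C^+ .
\end{equation}
By Lemma \ref{L2.1}, it follows that for $\mu_s$-almost every $x$,
\begin{equation}
\label{small}
p(z)\le\frac{|F(z)|\,p(z)}{\im F(z)}
\le\left(\frac{h(z)}{\im F(z)}\right)^{1/2}\to 0\quad\quad(y\to 0+).
\end{equation}

(a) Use \eqref{small} with $\theta=1$. In this case,
$p(z)\ge|E\cap(x-y,x+y)|/(2y)$.

(b) Since $\int_E\frac{|\theta(t)|}{t^2+1}\,dt=p(i)<\infty$ by \eqref{key},
\[
L(z)=\int_E\left(\frac{1}{t-z}-\frac{t}{t^2+1}\right)\theta(t)\,dt
\]
defines a holomorphic function on $\C^+$, and $|\im L|\le p$. We must show that
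$\re L(x+iy)$ has a finite limit. For any complex numbers $F$ and $w$,
multiplying out gives
\[
\im F\cdot\im(Fw^2)=\left(\im(Fw)\right)^2-|F|^2(\im w)^2 .
\]
If $w=L\pm 1$, then the right-hand side is at least $-|F|^2p^2\ge-h\im F$, by
\eqref{key}. Hence the two harmonic functions
\[
h_{\pm}=h+\im\left(F\,(L\pm 1)^2\right)
\]
are non-negative. Their difference is $4\im(FL)$, so
\[
\re L=\frac{h_+-h_-}{4\im F}-\frac{\re F\,\im L}{\im F}.
\]
For $\mu_s$-almost every $x$, the first term on the right has a finite limit as
$y\to 0+$ by Lemma \ref{L2.1}, and the second tends to zero by \eqref{small}.

(c) For $s\not=0$, we have that
\[
\left|\frac{s}{s^2+y^2}-\frac{\chi_{\{|s|>y\}}}{s}\right|
=\frac{\min\{|s|,\,y^2/|s|\}}{s^2+y^2}\le\frac{y}{s^2+y^2}.
\]
Thus $\re L(z)$ differs by at most $p(z)$ from
\[
\int_E\left(\frac{\chi_{\{|t-x|>y\}}}{t-x}-\frac{t}{t^2+1}\right)\theta(t)\,dt .
\]
For $y\le 1$, this is the integral from (c) plus a finite term that does not
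depend on $y$. So (c) follows from (b) and \eqref{small}.
\end{proof}

\section{The approximate derivative of the Lyapunov exponent}
Here we use the fact that the Herglotz function $g$ has a finite
\textit{non-tangential} limit $g(x)$ at all points $x$ of a set $S\subset\R$ of
full Lebesgue measure \cite[Chapter III]{Koo}. For $n\ge 1$, introduce the
triangles
\[
\Gamma_n(x)=\{z\in\C^+:|\re z-x|\le\im z\le 1/n\}.
\]

\begin{proof}[Proof of Theorem \ref{T1.2}]
By \eqref{thou}, $-\gamma$ is the real part of a primitive of $g$ on $\C^+$,
and $\gamma(x+iy)\to\gamma(x)$ by monotone convergence. If $x\in S$, then $g$ is
bounded on $\Gamma_1(x)$, so the primitive is Lipschitz continuous there and
extends continuously to the vertex. Hence $\gamma(x)$ is finite and
\begin{equation}
\label{prim}
\gamma(\zeta)-\gamma(x)=-\re\int_{[x,\zeta]}g(z)\,dz
\quad\quad(\zeta\in\Gamma_1(x)).
\end{equation}

Let
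\[
S_{m,n}=\{x\in S:|g(z)-g(x)|\le 1/m\textrm{ for all }z\in\Gamma_n(x)\}.
\]
These sets are measurable, since it is enough to test countably many values of
$z-x$, and $\bigcup_n S_{m,n}=S$ for each $m\ge 1$. By Lebesgue's density
theorem, almost every $x$ has the following property: for each $m$, there is an
$n$ such that $x\in S_{m,n}$ and $S_{m,n}$ has density one at $x$.

Fix such $x,m,n$, and let $x'\in S_{m,n}$, $0<|x'-x|\le 2/n$. The point
$\zeta=(x+x'+i|x'-x|)/2$ lies in both $\Gamma_n(x)$ and $\Gamma_n(x')$, so
$|g(x')-g(x)|\le 2/m$. It follows that $|g(z)-g(x)|\le 3/m$ on the path
$[x,\zeta]\cup[\zeta,x']$, which has length $\sqrt{2}\,|x'-x|$. Using
\eqref{prim} at $x$ and at $x'$, we obtain
\[
\left|\frac{\gamma(x')-\gamma(x)}{x'-x}+\re g(x)\right|\le\frac{3\sqrt{2}}{m}.
\]
These points $x'$ form a set of density one at $x$, and $m$ is arbitrary, so the
proof is complete.
\end{proof}

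\end{document}
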